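\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\re}{Re}
\newcommand{\can}{\mathrm{can}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\VV}{\mathbb V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

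\title{The hyperplane formula for periods of Calabi-Yau hypersurfaces in $G/P$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The hyperplane conjecture of Hosono, Lian, and Yau obtains all periods of the Calabi-Yau hypersurfaces in a toric variety by multiplying one series by one class. It was proved for $\mathbb P^n$ by Lian and Zhu, and for toric varieties by Lee. We extend the theorem from $\mathbb P^n$ to every flag variety $G/P$, using the expansion of an integral over the totally positive part as the series.
\end{abstract}

\maketitle

\section{Introduction}

Since the work on the quintic in [CdGP], calculations in mirror symmetry have begun by expanding the periods of a Calabi-Yau family at a large complex structure limit (LCSL). For anticanonical hypersurfaces in a toric variety $X$, the periods solve a Gelfand-Kapranov-Zelevinsky (GKZ) system ([B]), which has other solutions too. Hosono, Lian, and Yau assembled all solutions near the LCSL into a series
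\begin{equation}\label{shape}
B_X(a)=\frac1{a_0}\Big(\sum_\ell O_\ell\,a^\ell\Big)\exp\Big(\sum_i(\log a_i)D_i\Big)
\end{equation}
with values in the cohomology ring of the mirror toric variety. Their hyperplane conjecture says that the periods are exactly the coefficient functions of $B_X(a)\cdot(-D_0)$, where $-D_0$ is the class of the mirror hypersurface ([HLY]).

Lian and Zhu proved the conjecture for $X=\mathbb P^n$ ([LZ]). Lee has recently proved it for all toric hypersurfaces, together with an orbifold version ([L]). Closely related comparisons had been made by Stienstra [St], Iritani [I], and Reichelt and Sevenheck [RS]. All of these results concern toric ambient spaces.

Projective space is also the first example of a flag variety $G/P$. For these varieties the GKZ system is replaced by a tautological system ([LSY]). Its rank is known, and so is a point at which it has a single holomorphic solution, which is the natural candidate for the LCSL ([BHLSY], [HLZ]). But the torus acting on $G/P$ is in general too small to produce Gamma series, and we know of no earlier formula giving all the periods near this point.

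In this paper we prove the hyperplane formula for the universal family of Calabi-Yau hypersurfaces in every $X=G/P$. We start from the real integral
\[
\Psi(a)=\int_{X_{>0}}\frac{\Omega}{f_a}
\]
over Lusztig's totally positive part, which is the integral of an explicit rational function over $\R_{>0}^n$. Its expansion at the LCSL determines a series of the form (\ref{shape}), with values in a finite dimensional Gorenstein algebra $\cH$. Theorem \ref{main} states that the coefficient functions of $B_X(a)\cdot(-D_0)$ are exactly the periods. Thus every period comes from $\Psi$ by the Frobenius method.

The proof has two halves, and neither is a dimension count. Let $D$ be the hypersurface at the LCSL and $Y$ a nearby smooth one. We first show that, in $H_n(X\setminus Y,D\setminus Y)$, the tubes over cycles of $Y$ form the image of $T_0-1$, where $T_0$ is the monodromy around $a_0=\infty$. This needs no group action. It confirms a dictionary suggested at the end of [HLYZ], and it already implies the theorem of [LZ]. We then show that this relative homology group is generated over $\Z$ by the positive chain under rotation of the coefficients $a_i$. In the toric case this reflects the fact that line bundles generate the $K$-group of the mirror, the positive chain corresponding to the structure sheaf ([I]). For $G/P$ we deduce it from a property of Bruhat-constructible perverse sheaves: compactly supported cohomology of the totally nonnegative unipotent monoid is an exact functor on them, and it kills no nonzero subobject of a standard sheaf.

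We also present the unipotent part of $\cH$ by the volume of an explicit polytope, as one does for the cohomology of a toric variety. The other factors play the role of twisted sectors, and an example shows that they cannot be avoided. Two features of the toric theory are not obtained here. We give no closed product formula for the $O_\ell$, and we do not construct a mirror space with cohomology $\cH$.

Section 2 defines the series and states the main theorem. Section 3 proves the first half, and Sections 4 and 5 prove the second. Section 6 describes $\cH$. The appendix constructs the section defining the LCSL.

\section{Chain integrals at the LCSL}

Let $X$ be a smooth projective variety of dimension $n\ge2$ such that $V^\vee=H^0(X,\omega_X^{-1})$ has no base points. A section $f\in V^\vee$ defines a hypersurface $Y_f$ and a meromorphic $n$-form $\Omega/f$. If $Y_f$ is smooth, the integrals of the residue of $\Omega/f$ over classes in $H_{n-1}(Y_f,\C)$ are the \emph{periods}.

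Fix a section $x_0$ whose zero set $D$ has affine complement $U$. For generic $f$ the groups
\[
E_f=H_n(X\setminus Y_f,\,D\setminus Y_f;\,\C)
\]
form a local system. The integrals of $\Omega/f$ over its flat sections are the \emph{chain integrals} of [HLYZ]. By the residue formula, the periods are the chain integrals over the image of the tube map $\tau:H_{n-1}(Y_f,\C)\to E_f$.

Extend $x_0$ to an ordered basis $x_0,\dots,x_p$ of $V^\vee$, and write $f_a=\sum a_ix_i$ and $z_j=a_j/a_{j-1}$. For a large integer $M$ and a small $\delta>0$, put
\[
\cU=\{a\in(\C^*)^{p+1}:\ |z_p|<\delta,\ \ |z_j|<|z_{j+1}|^M\text{ for }1\le j<p\}.
\]
Modulo scaling, $\cU$ is a product of punctured discs with coordinates $z_p$ and $z_j/z_{j+1}^M$, and $Y_{f_a}$ tends to $D$ at its center. A given homogeneous polynomial is dominated on $\cU$ by its lexicographically first monomial once $M$ and $1/\delta$ are large. So $\cU$ avoids any given conic hypersurface, and we shrink it for this purpose without comment. The set $\cU_+$ of positive real points is contractible and serves as base point. Let $T_i$ be the monodromy obtained by rotating $a_i$ once. The $T_i$ commute.

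Now let $X=G/P$, where $G$ is semisimple and simply connected and $P$ contains the Borel subgroup $B$. Let $N$ be the unipotent radical of the opposite Borel subgroup. Choose a pinning $\varphi_i:SL_2\to G$, and put
\[
y_i(t)=\varphi_i\mat10t1,\qquad y_i^+(t)=\varphi_i\mat1t01,\qquad \dot s_i=\varphi_i\mat0{-1}10 .
\]
For a dominant weight $\lambda$, let $\xi_\lambda$ be a highest weight vector of the irreducible module $V_\lambda$. For $u$ in the Weyl group $W$, the minor $\Delta_{u\lambda}(g)$ is the coefficient of $\xi_{u\lambda}=\dot u\xi_\lambda$ in $g\xi_\lambda$.

Let $w_P$ be the longest element of $W_P$, and let $\rho$ be the half sum of the positive roots. The anticanonical weight is $\kappa=\rho+w_P\rho$. Thus $V=V_\kappa$, and we view $f\in V^\vee$ also as the function $f(g\xi_\kappa)$ on $G$. List the minimal representatives of $W/W_P$ as $w=v_1,v_2,\dots,v_m$, in order of nonincreasing length.

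Let $N_{\ge0}$ be the monoid generated by the $y_i(t)$ with $t\ge0$. It is closed in $N$. For a reduced word $u=s_{i_1}\cdots s_{i_l}$, the map
\begin{equation}\label{param}
(t_1,\dots,t_l)\mapsto y_{i_1}(t_1)\cdots y_{i_l}(t_l)
\end{equation}
is a homeomorphism from $\R_{>0}^l$ onto $N_u^+=N_{\ge0}\cap BuB$ ([Lu, \S2, \S4]). Every minor pulls back under (\ref{param}) to a polynomial with nonnegative coefficients ([BZ, Theorem 5.8]). For $u=w$ we obtain birational coordinates $t_1,\dots,t_n$ on $X$. The image of $N_w^+$ in $X$ is the totally positive part $X_{>0}$, and we write $X_{\ge0}$ for its closure.

\begin{lemma}\label{x0}
There is a section $x_0\in V^\vee$ of weight zero such that $N\cap BwB$ maps isomorphically onto $U=\{x_0\ne0\}$. On $N\cap BwB$ one has $x_0=\Delta_{w\kappa}/\Delta_{w\rho}$. After rescaling $\Omega$ by a constant,
\[
\frac{\Omega}{x_0}=\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_n}{t_n}.
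\]
\end{lemma}

The set $U$ is the open projected Richardson variety of [KLS], and its complement is the rank one point of [HLZ]. We prove the lemma in the appendix.

Put $x_i=\Delta_{v_i\kappa}$ for $1\le i\le m$, and complete $x_0,\dots,x_m$ to a basis in any way. For $\mathbb P^n$, the section $x_0$ is the product of the homogeneous coordinates and $x_1,\dots,x_m$ are the Fermat monomials. In general $x_0,\dots,x_m$ are nonnegative on the closed cone $\hat X_{\ge0}\subset V$ over $X_{\ge0}$, and $x_1,\dots,x_m$ have no common zero on $X$. By compactness,
\begin{equation}\label{small}
\Big|\sum_{i>m}a_ix_i\Big|\le\frac12\sum_{i=1}^ma_ix_i\qquad\text{on }\hat X_{\ge0},\text{ for }a\in\cU_+ .
\end{equation}
Hence $Y_{f_a}$ misses $X_{\ge0}$. Since $X_{\ge0}\setminus X_{>0}\subset D$, the chain $X_{\ge0}$ defines an integral class $c\in E_{f_a}$. Its chain integral is
\[
\Psi(a)=\int_{\R_{>0}^n}\frac{x_0(t)}{f_a(t)}\,\frac{dt_1\cdots dt_n}{t_1\cdots t_n}.
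\]
By the regularity and monodromy theorems, $\Psi$ has on $\cU$ a convergent expansion
\begin{equation}\label{expansion}
\Psi(a)=\sum_{\gamma}a^\gamma\,Q_\gamma(\log a_0,\dots,\log a_p).
\end{equation}
Here the $Q_\gamma$ are polynomials of bounded degree. The exponents $\gamma\in\mathbb Q^{p+1}$ have bounded denominators, and they are bounded below in the disc coordinates.

\begin{define}
Let $\cH$ be the quotient of $\C[T_0^{\pm1},\dots,T_p^{\pm1}]$ by the annihilator of $c$. Let $D_i\in\cH$ be the element with eigenvalues in $[0,1)$ such that $T_i=\exp(2\pi\sqrt{-1}\,D_i)$. Define $B_X(a)\in\cH^*$ by
\[
\langle B_X(a),h\rangle=\int_{hc}\frac{\Omega}{f_a},\qquad h\in\cH .
\]
These functions are the \emph{coefficient functions} of $B_X(a)$.
\end{define}

Rotating $a_i$ multiplies $B_X(a)$ by $T_i$. So $B_X(a)$ has the form (\ref{shape}), with $\ell\in\Z^{p+1}$ and $O_\ell\in\cH^*$. We show in Section 6 that $\cH^*\cong\cH$ as an $\cH$-module. On the terms of (\ref{expansion}) with $\gamma\in\chi+\Z^{p+1}$, where $\chi\in[0,1)^{p+1}$, the element $D_i$ acts by $Q_\gamma\mapsto(\chi_i+\partial_i)Q_\gamma$.

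\begin{theorem}\label{main}
Let $X=G/P$. On $\cU$, the coefficient functions of $B_X(a)$ are exactly the chain integrals, and the coefficient functions of $B_X(a)\cdot(-D_0)$ are exactly the periods of the Calabi-Yau hypersurfaces $Y_{f_a}$. Explicitly, the space of periods is spanned by the series
\[
\sum_{\gamma\in\chi+\Z^{p+1}}a^\gamma\,\big((\chi_0+\partial_0)\,\partial_0^{k_0}\cdots\partial_p^{k_p}Q_\gamma\big)(\log a),
\qquad \chi\in[0,1)^{p+1},\quad k_i\ge0 .
\]
\end{theorem}

\begin{proof}
The elements $D_0$ and $T_0-1$ generate the same ideal of $\cH$, since $0$ is the only integer that can be an eigenvalue of $D_0$. It is therefore enough to prove
\begin{enumerate}
\item[(i)] $\tau H_{n-1}(Y_f,\C)=(T_0-1)E_f$;
\item[(ii)] $E_f=\cH c$.
\end{enumerate}
These are Theorems \ref{tubes} and \ref{cyclic}. The explicit form follows by splitting $\cH$ into its local factors.
\end{proof}

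\section{The image of $T_0-1$}

In this section $(X,x_0)$ is any pair as at the beginning of Section 2. Sheaves have coefficients in an algebraically closed field $\Bbbk$, and all complexes are bounded and algebraically constructible. Put $\Lambda=\Bbbk[T_0^{\pm1},\dots,T_p^{\pm1}]$. An \emph{eigenvector} means a nonzero common eigenvector of the $T_i$.

A complex $\cK$ on $V$ is \emph{monodromic} if its cohomology is locally constant on $\C^*$-orbits. Its Fourier-Sato transform $\widehat\cK$ is a monodromic complex on $V^\vee$ with stalks
\[
\widehat\cK_f=R\Gamma_c(\{\re f\ge0\},\cK).
\]
The functor $\cK\mapsto\widehat\cK[\dim V]$ preserves constructibility and perversity, and it commutes with Verdier duality up to $f\mapsto-f$ ([Br], [KS, \S3.7, \S10.3]).

Fix an ordering of the basis, not necessarily the given one, and form the corresponding domain $\cU$. We may assume that $\widehat\cK$ is locally constant there. Then
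\[
F(\cK)=H^0(\widehat\cK_f),\qquad f\in\cU_+,
\]
is a $\Lambda$-module. If $\cK$ is perverse, then $\widehat\cK_f$ lies in degree $0$. So $F$ is exact on perverse sheaves, and $F(\cK)=F({}^pH^0\cK)$ in general.

Call $x_k$ \emph{leading} for $\cK$ if all basis elements preceding it vanish on the support of $\cK$. Then $\widehat\cK$ does not depend on their coefficients, and we discard these. The remaining coefficients range over a domain of the same shape as $\cU$, which is stable under increasing $|a_k|$. We write $f=a_kx_k+g$. With $J$ the inclusion of $\{x_k\ne0\}$, put $\cK_!=J_!J^*\cK$ and $\cK_*=RJ_*J^*\cK$.

\begin{lemma}\label{variation}
Let $x_k$ be leading for $\cK$. There is a $\Lambda$-linear isomorphism $\var$ such that the composite
\[
F(\cK)\xrightarrow{\ \can\ }F(\cK_*)\xrightarrow{\ \var\ }F(\cK_!)\longrightarrow F(\cK)
\]
is $T_k-1$, the outer maps being given by adjunction. In particular, if $\cK=\cK_!$, then $\ker(T_k-1)=\ker\can$.
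\end{lemma}

\begin{proof}
Consider the line $L=\C x_k+g$. We have $R\Gamma_c(L,\widehat{\cK_!})=0$, because over a point $v$ with $x_k(v)\ne0$ the condition $\re f(v)\ge0$ defines a closed half-plane in $L$. As $g$ is generic, duality gives $R\Gamma(L,\widehat{\cK_*})=0$.

Let $\mathbb D\subset L$ be the closed disc with center $g$ whose boundary passes through $f$. Its interior contains all singular points of the complexes in question. For such a complex $\mathcal M$, the composite
\[
\mathcal M_f\xrightarrow{\ \alpha\ }R\Gamma(\mathbb D,f;\mathcal M)[1]\xrightarrow{\ \beta\ }R\Gamma(\partial\mathbb D,f;\mathcal M)[1]\cong\mathcal M_f
\]
is $T_k-1$. Up to shift, the cones of $\alpha$ and $\beta$ are $R\Gamma(L,\mathcal M)$ and $R\Gamma_c(L,\mathcal M)$. Thus $\alpha$ is invertible for $\widehat{\cK_*}$, and $\beta$ is invertible for $\widehat{\cK_!}$.

The cones of $\cK_!\to\cK\to\cK_*$ are supported on $x_k=0$, so their transforms are constant on $L$. Hence the middle term is the same for all three complexes, and we put $\var=\beta\alpha$. The construction works in families over the compact torus on which all $|a_i|$ are fixed, so $\var$ is $\Lambda$-linear.
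\end{proof}

The next lemma is a form of the rule by which middle convolution changes the monodromy at infinity ([Ka]). It allows us to replace any eigenvalue of $T_k$ by $1$.

\begin{lemma}\label{twist}
Let $x_k$ be leading for $\cK=\cK_!$. Let $\cL$ be a rank one local system on $\C^*$, trivialized on $\R_{>0}$, and put $\cK'=J_!(J^*\cK\otimes x_k^*\cL)$. For $f\in\cU_+$, restriction to
\[
S=\{a_kx_k\in\R_{>0},\ \re f\ge0\}
\]
identifies both $F(\cK)$ and $F(\cK')$ with $H^0_c(S,\cK)$. The two actions of $T_i$ agree for $i\ne k$. The two actions of $T_k$ differ by a scalar, the inverse of the monodromy of $\cL$.
\end{lemma}

\begin{proof}
We show that restriction to $S$ is an isomorphism for every $f\in\cU$, for $\cK$ and hence also for $\cK'$. This suffices, since $x_k^*\cL$ is constant on $S$ with fiber $\cL_{1/a_k}$.

Put $y=a_kx_k$ and $z=f/y$. On $\{y\notin\R_{\ge0}\}$ the monodromic complex $\cK$ is pulled back from $\{x_k=1\}$. We must therefore prove that $R\Gamma_c(A,z^*\mathcal E)=0$, where
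\[
A=\{(y,z)\in\C^2:\ y\notin\R_{\ge0},\ \re(yz)\ge0\},\qquad \mathcal E=Rz_!(\cK|_{x_k=1}).
\]
The stalk $\mathcal E_z$ is $R\Gamma_c(\{x_k=1,\ f'=0\},\cK)$ with $f'=(1-z)a_kx_k+g$. These groups form a constructible complex in $f'$, and $f'$ stays in $\cU$ when $\re z\le0$. So $\mathcal E$ is constant on the half-plane $\re z\le0$.

If $\re z>0$, the fiber of $A$ over $z$ is a closed half-plane with a closed ray removed, and it has no compactly supported cohomology. The projection formula now gives $R\Gamma_c(A,z^*\mathcal E)=R\Gamma_c(A,\Bbbk)\otimes\mathcal E_0$. This vanishes, since the fibers of $A$ over $y$ are closed half-planes.
\end{proof}

Let $K$ be the total space of $\omega_X$, and let $q:K\to V$ be the natural proper map. It is finite over $\{x_0\ne0\}$, because $U$ is affine. Take the original ordering and $k=0$. Then
\[
\cK_U=J_!J^*Rq_*\Bbbk_K[n+1]
\]
is perverse.

In the circle bundle of $K$, let $S_\ge$ and $S_>$ be the subsets where $\re f\ge0$ and $\re f>0$. For generic $f$, the hypersurface $Y_f$ is transverse to a Whitney stratification of $(X,D)$. Then $\partial S_\ge$ is transverse to the preimages of the strata, so removing it does not change the homotopy type of the pair $(S_\ge,S_\ge|_D)$. Since $S_>$ is an interval bundle over $X\setminus Y_f$, we get
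\begin{equation}\label{identify}
F(\cK_U)=H^n(S_\ge,S_\ge|_D;\Bbbk)=H^n(X\setminus Y_f,\,D\setminus Y_f;\,\Bbbk).
\end{equation}

\begin{theorem}\label{tubes}
Let $X$ be smooth and projective with $\omega_X^{-1}$ globally generated, and let $\{x_0\ne0\}$ be affine. Let $f=a_0x_0+g$ with $g$ generic and $|a_0|$ large, and let $T_0$ be the monodromy of $a_0$. Then
\[
\tau H_{n-1}(Y_f,\C)=(T_0-1)E_f .
\]
\end{theorem}

\begin{proof}
Take $\Bbbk=\C$. Both sides are flat, so we may assume $f\in\cU_+$. Away from $Y_f$, the set $\{\re f\ge0\}\subset K$ is a bundle of closed half-planes. Hence
\[
F(Rq_*\C_K[n+1])=H_c^{n+1}(K|_{Y_f})=H^{n-1}(Y_f).
\]
The map from $F(\cK_U)$ to this group restricts a class on $S_\ge$ to the circle bundle over $Y_f$ and integrates along the fibers. So it is the transpose of $\tau$, up to sign.

By the decomposition theorem [BBD], $Rq_*\C_K[n+1]$ is the direct sum of $\mathcal I=J_{!*}J^*\cK_U$ and a complex supported on $x_0=0$. The latter receives no nonzero map from $\cK_U$. So the transpose of $\tau$ has the same kernel as $F(\cK_U)\to F(\mathcal I)$. Since $\mathcal I\subset(\cK_U)_*$ and $F$ is exact, this kernel is $\ker\can$, which equals $\ker(T_0-1)$ by Lemma \ref{variation}. Now take annihilators in $E_f$.
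\end{proof}

\begin{remark}
Let $X$ be a smooth toric Fano variety and $U$ its torus. The solutions of the GKZ system are then the chain integrals ([HLYZ]). For any triangulation as in [LZ], they are also the coefficient functions of the series of [HLY]. That series involves only exponents with $\ell_0\le0$, so it continues to converge as $|a_0|$ grows, and $T_0$ multiplies it by $\exp(2\pi\sqrt{-1}\,D_0)$. Thus Theorem \ref{tubes} contains the main theorem of [LZ], for every triangulation.
\end{remark}

\section{Cohomology of $N_{\ge0}$}

Here $G$ and $P$ are arbitrary. Write $C_u=BuB$. Let $\mathcal D(G)$ be the category of complexes on $G$ whose cohomology is locally constant on each $C_u$. We shift the perversity so that local systems on $C_u$ are perverse in degree $-\ell(u)$. Restriction to $N$ is then t-exact, because $N\times B\to G$ is an open embedding. Subobjects are always taken among the perverse objects of $\mathcal D(G)$.

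A \emph{standard} or \emph{costandard} sheaf is the $!$- or $*$-extension of a rank one perverse local system on some $C_u$. Since $\pi_1(C_u)$ is abelian, the standard sheaves generate ${}^p\mathcal D^{\le0}$ under extensions and nonnegative shifts. Dually, the costandard sheaves generate ${}^p\mathcal D^{\ge0}$. We study the functor
\[
\VV(\cF)=R\Gamma_c(N_{\ge0},\cF).
\]
It behaves like Soergel's functor on category $\mathcal O$ ([So]), and Proposition \ref{tf} is modelled on Verma's theorem on homomorphisms of Verma modules.

Fix a simple reflection $s=s_i$. Put $\sigma(z)=y_i^+(z)\dot s_i$, so that
\begin{equation}\label{matrix}
\sigma(z)^{-1}y_i(t)=\varphi_i\begin{pmatrix}t&1\\ zt-1&z\end{pmatrix}.
\end{equation}
In particular $b(z)=\sigma(z)^{-1}y_i(1/z)$ lies in $B$. Let $\pr:\C\times G\to G$ be the projection, and define
\[
\mu(z,g)=\sigma(z)^{-1}g,\qquad \mathsf R_s\cF=R\pr_!\,\mu^*\cF[1].
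\]

\begin{lemma}\label{equiv}
The functor $\mathsf R_s$ is an autoequivalence of $\mathcal D(G)$. Its inverse is $\mathsf R'_s\cF=R\pr_*(\dot s_i^2\mu)^*\cF[1]$, which preserves ${}^p\mathcal D^{\le0}$.
\end{lemma}

\begin{proof}
These are the usual intertwining functors (compare [BBM]). We give the argument because we allow arbitrary monodromy. The last assertion holds since $\pr$ is affine.

Compactify $\C\times G$ to $\mathbb P^1\times G$. Near $z=\infty$, use the coordinates $1/z$ and $y_i(-1/z)g$. As $\mu(z,g)=b(z)y_i(-1/z)g$, both pullbacks are there constructible for the product of a punctured disc with the Bruhat stratification. It follows that both functors preserve $\mathcal D(G)$. They also preserve the property of being extended by zero from $C_u\cup C_{su}$. Objects of $\mathcal D(G)$ are equivariant for $y_i^+(\C)$, so
\[
\Hom(\mathsf R_s\cF,\cG)=\Hom(\cF,\dot s_i^*\cG[1])=\Hom(\cF,\mathsf R_s'\cG).
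\]

Let $su>u$. On $C_u\cup C_{su}$ consider perverse sheaves of three types, extended by zero to $G$. Type $0$ is a rank one local system on $C_u$. Types $!$ and $*$ are the two extensions of a rank one local system on $C_{su}$. The line $\mu(\C,g)$ meets $C_u$ transversely in one point if $g\in C_{su}$, and it misses $C_u$ if $g\in C_u$. Also, $R\Gamma_c(\C,-)$ kills the $*$-extension of any local system on $\C^*$. Hence $\mathsf R_s$ sends type $0$ to type $!$ and type $*$ to type $0$. Dually, $\mathsf R_s'$ sends type $0$ to type $*$ and type $!$ to type $0$.

A nonzero morphism between objects of the same type is invertible. So the unit of the adjunction is invertible on types $0$ and $*$, and the counit is invertible on types $0$ and $!$. Each of these two families generates $\mathcal D(G)$.
\end{proof}

\begin{prop}\label{exact}
There is an isomorphism of functors $\VV\circ\mathsf R_s\cong\VV$. The functor $\VV$ is t-exact.
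\end{prop}

\begin{proof}
We have $\VV(\mathsf R_s\cF)=R\Gamma_c(\C\times N_{\ge0},\mu^*\cF)[1]$. Consider
\[
\iota:\R_{>0}\times N_{\ge0}\to\C\times N_{\ge0},\qquad (z,g)\mapsto(z,\,y_i(1/z)g).
\]
The homomorphism $N\to\C$ with $y_j(t)\mapsto\delta_{ij}t$ takes a value at least $1/z$ at $y_i(1/z)g$. Hence $\iota$ is a closed embedding. Since $\mu\iota(z,g)=b(z)g$, the complex $\iota^*\mu^*\cF$ is functorially the pullback of $\cF|_{N_{\ge0}}$. So restriction along $\iota$ gives a natural map $\VV(\mathsf R_s\cF)\to\VV(\cF)$.

It suffices to check that this map is invertible on the standard sheaves of $C_u$ and $C_{su}$, where $su>u$. The map $(t,g)\mapsto y_i(t)g$ embeds $\C\times C_u$ in $C_u\cup C_{su}$. It identifies $\R_{\ge0}\times N_u^+$ with $N_u^+\cup N_{su}^+$. By (\ref{matrix}), in these coordinates $\mu^{-1}(C_u)$ is given by $zt=1$. The image of $\iota$ is given by $zt\in[1,\infty)$.

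Thus $\mu^{-1}(C_u)$ lies in the image of $\iota$, which settles the first case. The part of $\mu^{-1}(C_{su})$ outside the image is
\[
\{(z,t)\in\C\times\R_{\ge0}:\ zt\notin[1,\infty)\}\times N_u^+ .
\]
The first factor is star-shaped, so the local system is constant on this set. That factor is the complement in $\C\times\R_{\ge0}$ of a closed copy of $\R\times[1,\infty)$, so it has no compactly supported cohomology. This settles the second case.

A standard sheaf has $\VV=\Bbbk$ in degree $0$, since $N_u^+\cong\R^{\ell(u)}$. A costandard sheaf is obtained from a standard sheaf on $B$ by applying functors $\mathsf R_s'$, so the same is true for it. Hence $\VV$ is t-exact.
\end{proof}

Let $v$ be minimal in $vW_P$, and let $j$ be the inclusion of the affine variety $O=BvP$ in $G$. The functors $j_!$ and $Rj_*$ are t-exact.

\begin{lemma}\label{saturate}
Let $\cG$ be a Bruhat-constructible perverse sheaf on $O$, and let $0\ne\mathcal N\subset j_!\cG$. Then there is a nonzero $\cS\subset\cG$ with $\mathcal N\subset j_!\cS$ and $\VV(\mathcal N)=\VV(j_!\cS)$.
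\end{lemma}

\begin{proof}
Let $\mathsf R_v$ be the composite of the $\mathsf R_s$ along a reduced word for $v$. The corresponding product of elements $\sigma(z)$ gives an isomorphism $\C^{\ell(v)}\times P\cong O$ compatible with the cells. So $\mathsf R_v$ identifies the perverse sheaves supported on $P$ with the $!$-extensions of the perverse sheaves on $O$.

Write $j_!\cG=\mathsf R_v\cG_1$. The inclusion of $\mathcal N$ gives a nonzero map $\mathsf R_v^{-1}\mathcal N\to\cG_1$. Its source lies in ${}^p\mathcal D^{\le0}$, so it factors through a surjection from ${}^pH^0(\mathsf R_v^{-1}\mathcal N)$ onto a nonzero $\cS_1\subset\cG_1$. Define $\cS$ by $j_!\cS=\mathsf R_v\cS_1$. Then $\mathcal N\subset j_!\cS$, and this inclusion is surjective on $\VV$ by Proposition \ref{exact}.
\end{proof}

\begin{define}
A perverse sheaf $\cF\in\mathcal D(G)$ is \emph{torsion-free} if $\VV(\mathcal N)\ne0$ for every nonzero $\mathcal N\subset\cF$.
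\end{define}

\begin{prop}\label{tf}
Standard sheaves are torsion-free. Let $\cF$ be torsion-free and supported on a closed union of cells in which $O$ is open. Let $\cL$ be a rank one local system on $O$ that is trivial on $O\cap N_{\ge0}$. Then $j_!j^*\cF\to\cF$ is injective, and $j_!(j^*\cF\otimes\cL)$ is torsion-free.
\end{prop}

\begin{proof}
The first assertion is Lemma \ref{saturate} with $P=B$.

For nonzero $\cS\subset j^*\cF$, the map $j_!\cS\to\cF$ has nonzero image. Since $\cF$ is torsion-free and $\VV$ is exact,
\begin{equation}\label{nonzero}
\VV(j_!\cS)\to\VV(\cF)\quad\text{is nonzero.}
\end{equation}
If the kernel of $j_!j^*\cF\to\cF$ were nonzero, Lemma \ref{saturate} applied to it would contradict (\ref{nonzero}).

Finally, let $0\ne\mathcal N\subset j_!(j^*\cF\otimes\cL)$. By the lemma, $\VV(\mathcal N)=\VV(j_!(\cS\otimes\cL))$ for some nonzero $\cS\subset j^*\cF$. This space is isomorphic to $\VV(j_!\cS)$, which is nonzero by (\ref{nonzero}).
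\end{proof}

\section{The span of the positive chain}

Return to $X=G/P$. To treat the cone over $X$, we apply Section 4 to $\tilde G=G\times SL_2$ and its parabolic subgroup $P\times B'$, where $B'$ is upper triangular. Then $\tilde N=N\times\C$ and $\tilde N_{\ge0}=N_{\ge0}\times\R_{\ge0}$. Define
\[
\pi:\tilde N\to V,\quad (g,t)\mapsto t\,g\xi_\kappa,\qquad\qquad \Phi\cF=R\pi_!(\cF|_{\tilde N}).
\]
For $\cF\in\mathcal D(\tilde G)$ the complex $\Phi\cF$ is monodromic. Since $\pi$ is affine, $\Phi$ is left t-exact. So $F\Phi$ is left exact on perverse sheaves.

Until Theorem \ref{cyclic} we use the ordering $x_1,\dots,x_p,x_0$, in which $x_0$ comes \emph{last}. The estimate (\ref{small}) still holds, so $\re(f\circ\pi)\ge0$ on $\tilde N_{\ge0}$ for $f\in\cU_+$. Restriction to $\tilde N_{\ge0}$ gives a natural linear map
\[
\varepsilon:F\Phi\cF\to\VV(\cF).
\]

Put
\[
O_k=Bv_kP\times(SL_2\setminus B'),\qquad Z_k=(G\times B')\cup\bigcup_{i\ge k}O_i .
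\]
The sets $\tilde G=Z_1\supset\dots\supset Z_{m+1}$ are closed. For $1\le k\le m$, the function $x_k\circ\pi$ extends to $\tilde G$ as $(g,h)\mapsto\Delta_{v_k\kappa}(g)h_{21}$, and we denote this extension also by $x_k$. The minor $\Delta_{v\kappa}$ has no zero on $BvP$, and it vanishes on $Bv'P$ unless $v\le v'$. Hence $x_1,\dots,x_{k-1}$ vanish on $Z_k$, and $O_k=Z_k\cap\{x_k\ne0\}$. In particular, $x_k$ is leading for $\Phi\cF$ whenever $\cF$ is supported on $Z_k$.

\begin{lemma}\label{commute}
Let $\cF$ be supported on $Z_k$, and let $j$ be the inclusion of $O_k$. Then $\Phi(j_!j^*\cF)=(\Phi\cF)_!$ and $\Phi(Rj_*j^*\cF)=(\Phi\cF)_*$.
\end{lemma}

\begin{proof}
The first equality is base change. For the second, it suffices to show that $\Phi\mathcal M$ is a $*$-extension from $\{x_k\ne0\}$ when $\mathcal M$ is a costandard sheaf of a cell in $O_k$.

The map $\pi$ is the open embedding of $\tilde N$ in the line bundle $G\times^B\C\xi_\kappa$ over $G/B$, followed by a proper map. By the Kazhdan-Lusztig decomposition, in the form given in [KWY, \S2], $G/B$ is covered by charts $A_1\times A_2$ with the following properties. The $A_i$ are affine spaces, each Schubert cell has the form $A_1\times A_2'$, and $NB/B$ has the form $A_1'\times A_2$.

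Over such a chart the line bundle is trivial. Our rank one local system lives on $A_1'\times A_2'\times\C^*$, so it is an external product. By the K\"unneth formula, $!$-extension in the first factor commutes with $*$-extension in the other two. So the extension by zero of $\mathcal M|_{\tilde N}$ to the line bundle is a $*$-extension from $\{x_k\ne0\}$. The same then holds for its proper direct image.
\end{proof}

\begin{prop}\label{detect}
If $\cF\in\mathcal D(\tilde G)$ is torsion-free, then $\varepsilon(\zeta)\ne0$ for every eigenvector $\zeta\in F\Phi\cF$.
\end{prop}

\begin{proof}
We treat sheaves supported on $Z_k$, by descending induction on $k$.

For $k=m+1$ we have $F\Phi\cF=H^0_c(N,\cF)$. Conjugation by a suitable cocharacter contracts $N$ to the identity and preserves the cells, so $H^0_c(N,\cF)=H^0_{\{1\}}(N,\cF)$. The latter space is $\VV(\cS)$, where $\cS$ is the largest subobject of $\cF$ supported on $B\times B'$. Thus $\varepsilon$ is the injection $\VV(\cS)\to\VV(\cF)$.

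Now let $k\le m$, and suppose $\varepsilon(\zeta)=0$. By Lemma \ref{commute}, the map $\can$ is induced by $\cF\to Rj_*j^*\cF$.

{\bf (a)} Suppose $\can(\zeta)=0$. The kernel $\cS$ of $\cF\to Rj_*j^*\cF$ is torsion-free and supported on $Z_{k+1}$. By left exactness, $\zeta$ is an eigenvector in $F\Phi\cS$. Since $\VV(\cS)\to\VV(\cF)$ is injective, $\zeta$ is killed by $\varepsilon$ there as well. This contradicts the induction hypothesis.

{\bf (b)} Suppose $\can(\zeta)\ne0$. By Lemma \ref{variation}, $\zeta_1=\var(\can(\zeta))$ is an eigenvector in $F\Phi(j_!j^*\cF)$. Its image in $F\Phi\cF$ is $(T_k-1)\zeta$, a multiple of $\zeta$. By Proposition \ref{tf}, the map $\VV(j_!j^*\cF)\to\VV(\cF)$ is injective. Hence $\varepsilon(\zeta_1)=0$.

By Lemma \ref{twist} we can choose $\cL$ so that $\zeta_1$ corresponds to an eigenvector
\[
\zeta_2\in F\Phi\cF',\qquad \cF'=j_!(j^*\cF\otimes x_k^*\cL),\qquad T_k\zeta_2=\zeta_2 .
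\]
The set $S$ of that lemma contains $\pi(O_k\cap\tilde N_{\ge0})$, so $\varepsilon(\zeta_2)=0$. The sheaf $\cF'$ is torsion-free by Proposition \ref{tf}, and $\can(\zeta_2)=0$ by Lemma \ref{variation}. This is impossible by (a).
\end{proof}

We now restore the ordering in which $x_0$ comes first.

\begin{theorem}\label{cyclic}
For $f\in\cU_+$, the group $H_n(X\setminus Y_f,D\setminus Y_f;\Z)$ is generated by $c=[X_{\ge0}]$ as a module over $\Z[T_0^{\pm1},\dots,T_p^{\pm1}]$.
\end{theorem}

\begin{proof}
The quotient by the submodule generated by $c$ is a finitely generated abelian group. Suppose it is nonzero. Then, for some algebraically closed field $\Bbbk$, the annihilator of that submodule in $H^n(X\setminus Y_f,D\setminus Y_f;\Bbbk)$ is nonzero. It is $\Lambda$-stable, so it contains an eigenvector. Under (\ref{identify}), evaluation on $c$ is restriction to $\hat X_{\ge0}$. We thus have an eigenvector in $F(\cK_U)$ whose restriction to $\hat X_{\ge0}$ is zero.

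Apply Lemma \ref{twist} with $k=0$. We obtain a twist $\cK$ of $\cK_U$ and an eigenvector $\zeta\in F(\cK)$, fixed by $T_0$, whose restriction to $\hat X_{\ge0}$ is zero. By Lemma \ref{x0}, $\pi$ maps $(N\cap C_w)\times\C^*$ isomorphically onto the punctured cone over $U$. Moreover $x_0\circ\pi$ extends to an invertible function on the cell $C_w\times(SL_2\setminus B')$. Hence $\cK=\Phi\mathcal M$ for a standard sheaf $\mathcal M$ of this cell, and restriction to $\hat X_{\ge0}$ is the map $\varepsilon$.

By Lemma \ref{variation}, $\zeta$ lies in $F(\cK_0)$, where $\cK_0$ is the kernel of $\cK\to\cK_*$. This perverse sheaf is supported on $x_0=0$. So neither $\widehat{\cK_0}$ nor its restriction map to $\hat X_{\ge0}$ depends on $a_0$. We may therefore decrease $a_0$ and regard $\zeta$ as an eigenvector in $F(\cK_0)$ for the ordering $x_1,\dots,x_p,x_0$. For that ordering too, $F(\cK_0)$ embeds in $F(\cK)=F\Phi\mathcal M$, and we still have $\varepsilon(\zeta)=0$. As $\mathcal M$ is torsion-free, this contradicts Proposition \ref{detect}.
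\end{proof}

Theorem \ref{main} is now proved.

\section{The algebra $\cH$}

Let $\cH_1$ be the local factor of $\cH$ on which all $D_i$ are nilpotent. For $1\le i\le m$, the function $x_i/x_0$ is a Laurent polynomial in $t_1,\dots,t_n$ with positive coefficients. Let $A_i\subset\Z^n$ be its set of exponents. For $r\in\R^{p+1}$ put
\[
\mathsf P(r)=\{u\in\R^n:\ \langle\nu,u\rangle\le r_0-r_i\ \text{ for all }1\le i\le m,\ \nu\in A_i\},
\]
and let $\Vol(r)$ be its Euclidean volume. Let $\mathcal C$ be the open cone of those $r$ for which $e^{sr}$ tends to the center of $\cU$ as $s\to+\infty$.

The next statement is the analogue of the Khovanskii-Pukhlikov presentation of the cohomology of a toric variety. The volume enters through a tropical limit, as in [AGIS].

\begin{theorem}
The algebra $\cH$ is Gorenstein. On $\mathcal C$, the function $\Vol$ is a homogeneous polynomial of degree $n$, and
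\[
\cH_1=\C[D_0,\dots,D_p]\big/\{h:\ h(\partial_0,\dots,\partial_p)\Vol=0\}.
\]
For a suitable isomorphism $\cH^*\cong\cH$ of $\cH$-modules, the component of $O_0$ in $\cH_1$ is $1$.
\end{theorem}

\begin{proof}
The Verdier dual of $\cK_U$ is $(\cK_U)_*$. So Lemma \ref{variation} shows that the local system $E$ on $\cU$ is isomorphic to its dual. Since $E_f$ is cyclic, each common eigenspace in the dual has dimension at most one. The same then holds in $E_f\cong\cH$, which means that $\cH$ is Gorenstein.

The system $E$ underlies an admissible variation of mixed Hodge structure, with Hodge filtration in degrees $-n,\dots,0$. The semisimple parts of the $T_i$ are automorphisms of the limit mixed Hodge structure, and the logarithms of their unipotent parts have type $(-1,-1)$ ([K]). Deligne's splitting therefore grades $\cH_1c$ in at most $n+1$ consecutive degrees, and each $D_i$ lowers the degree by one. Hence $\cH_1=\C[D_0,\dots,D_p]/I$, where $I$ is homogeneous and contains all forms of degree $n+1$.

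Let $r\in\mathcal C$, and substitute $a=e^{sr}$ and $t=e^{su}$. Then
\[
s^{-n}a_0\Psi(a)=\int_{\R^n}\frac{du}{1+\sum_{i\ge1}a_ix_i/a_0x_0}.
\]
The set $\mathsf P(r)$ has nonempty interior. It is bounded, since by (\ref{small}) the integrand is bounded below in absolute value on it, while the integral converges absolutely. The integrand tends to $1$ in the interior of $\mathsf P(r)$ and to $0$ outside, with exponential decay at infinity. So the integral tends to $\Vol(r)$.

Compare this with (\ref{expansion}) for $r$ with $\mathbb Q$-independent coordinates, so that the numbers $\langle\gamma,r\rangle$ are distinct. We find that $\Vol(r)$ is the value at $r$ of the degree $n$ part of $Q=Q_{(-1,0,\dots,0)}$. By continuity this holds on all of $\mathcal C$.

The ideal $I$ annihilates $Q$. Being homogeneous, it annihilates $\Vol$. So $\cH_1$ surjects onto the algebra in the statement, which is nonzero in degree $n$. The degree $n$ part of $\cH_1$ is thus its one-dimensional socle. It is not in the kernel, so the surjection is an isomorphism.

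Finally, the restriction of $O_0$ to $\cH_1$ is the functional $h\mapsto(h(\partial)Q)(0)$. It is nonzero on the socle, so it generates $\cH_1^*$.
\end{proof}

For $X=\mathbb P^n$ the polynomial $\Vol$ is a multiple of $((n+1)r_0-r_1-\dots-r_{n+1})^n$. Then $\cH_1=\C[D_0]/(D_0^{n+1})$ is the cohomology of the unresolved mirror $\mathbb P^n/\Z_{n+1}^{n-1}$. In [LZ] a unimodular triangulation makes all the $D_i$ nilpotent. For flag varieties, no choice of basis or domain can achieve this in general.

\begin{example}
Let $X=SL_3/B$, so that $Y_f$ is a K3 surface. In the model $\{z_1z_1'+z_2z_2'+z_3z_3'=0\}\subset\mathbb P^2\times\mathbb P^2$, the divisor $D$ is $z_1z_3z_1'z_3'=0$. It has normal crossings except at two points, where its local equation is $z(xy-z)=0$.

The Milnor fiber at such a point is $\{xy=z+1/z\}$, with monodromy
\[
\phi(x,y,z)=(\sqrt{-1}\,x,\sqrt{-1}\,y,-z).
\]
The fixed loci of $1,\phi,\phi^2,\phi^3$ have Euler characteristics $2,0,2,0$. So the $(-1)$-eigenspace in its cohomology has Euler characteristic $1$. At all other points of $D$, the nearby cycles of a generic pencil through $D$ are unipotent. Therefore $-1$ is an eigenvalue of $T_0$ on $H_2(Y_f)$, with multiplicity two.

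The kernel of $H_2(Y_f)\to H_3(X\setminus Y_f)$ is monodromy invariant, and a class in $H_3(X\setminus Y_f)$ is determined by the integral of $\Omega/f$ as a function of $f$ ([HLZ, \S2]). So some nonzero period changes sign under $T_0$. No series (\ref{shape}) with nilpotent $D_0$ can produce it.
\end{example}

\section{Appendix}

We prove Lemma \ref{x0}. Let $w_0=ww_P$ be the longest element of $W$, and let $V'\subset V_\rho$ be the span of $P\xi_\rho$. It is an irreducible module for the Levi subgroup, with lowest weight $w_P\rho$, and it is self-dual for the derived group of the Levi subgroup. So $V'\otimes V'$ contains a $P$-stable line $\C\eta$ of weight $\kappa$, and $\xi_{w_P\rho}\otimes\xi_\rho$ occurs in $\eta$. Define $x_0(g)$ to be the coefficient of $\xi_{w_0\rho}\otimes\xi_\rho$ in $g\eta$. This is an element of $V^\vee$ of weight zero.

If $g\notin BwP$, then $gP$ misses $C_{w_0}$. So the coefficient of $\xi_{w_0\rho}$ vanishes on $gV'$, and $x_0(g)=0$. If $g\in C_w$ and $\xi\in V'$, the coefficient of $\xi_{w_0\rho}$ in $g\xi$ is $(\Delta_{w\kappa}/\Delta_{w\rho})(g)$ times the coefficient of $\xi_{w_P\rho}$ in $\xi$. After rescaling $\eta$, we obtain
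\[
x_0=\Delta_\rho\,\Delta_{w\kappa}/\Delta_{w\rho}\qquad\text{on }C_w .
\]
The minor $\Delta_\rho$ equals $1$ on $N$, and its nonvanishing locus is $NB$. Since $C_w/B\to BwP/P$ is an isomorphism, the first two assertions follow.

For $u\in W$, let $\omega_u$ be a nowhere vanishing top form on the affine space $C_u/B$. We claim that $\Delta_{u\rho}\,\omega_u$ pulls back under (\ref{param}) to a nonzero constant times $\bigwedge dt_k/t_k$.

Write $u=s_iu'>u'$. The map $(z,g)\mapsto\sigma(z)g$ identifies $\C\times C_{u'}$ with $C_u$. It identifies $\Delta_{u\rho}\,\omega_u$ with $dz\wedge\Delta_{u'\rho}\,\omega_{u'}$, up to a constant. We have $y_i(t)=\sigma(1/t)b(1/t)$, and the torus part of $b(1/t)$ is $\alpha_i^\vee(t)$. So $b(1/t)$ multiplies $\omega_{u'}$ by $t^{\langle\rho-u'\rho,\alpha_i^\vee\rangle}$ and $\Delta_{u'\rho}$ by $t^{\langle u'\rho,\alpha_i^\vee\rangle}$. The product of these factors is $t$. Since $t\,d(1/t)=-dt/t$, the claim follows by induction on $\ell(u)$.

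For $u=w$ we may take $\omega_w=\Omega/\Delta_{w\kappa}$. Then $\Delta_{w\rho}\,\omega_w=\Omega/x_0$ on $N\cap C_w$, which proves the last assertion.

\end{document}
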